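\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{example}[definition]{Example}
\newenvironment{proof}[1][Proof]{\trivlist\item[\hskip\labelsep{\it #1.}]}{\hfill$\square$\endtrivlist}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Mat}{{\rm Mat}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title{Descent for differential operators\\ from the sixth tensor power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

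\begin{abstract}
By a theorem of N.~Katz, an irreducible differential operator $L$ over the function field of a curve, which becomes isotypical over the algebraic closure, is a product $M\otimes N$ where $M$ is absolutely irreducible and $N$ has a finite Galois group. Compoint, van der Put and Weil compute $M$ and $N$ from a given absolute factor of $L$. We show that no such factor is needed. For every completely reducible $L$, the eigenring of $L^{\otimes 6}$ determines the semisimple part of the Galois--Lie algebra by linear algebra, and the exponent $6$ is optimal. For isotypical $L$ this produces, without any $C_1$-hypothesis, a central simple algebra which splits if and only if $M$ and $N$ exist. Over $C(z)$ we obtain $M$ and $N$ from $L$ alone, with a number of operations polynomial in the order, the degree and the size of the local exponents.
\end{abstract}

\section{Introduction}

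Throughout, $k$ is a differential field of characteristic $0$ whose field of constants $C$ is algebraically closed, and $\overline{k}$ is an algebraic closure of $k$. An operator $L\in k[\partial]$ is identified with the differential module $k[\partial]/k[\partial]L$. It is absolutely irreducible if $\overline{L}:=\overline{k}\otimes_kL$ is irreducible. Our subject is the following problem.

\medskip\noindent
{\it Given an irreducible $L$ such that $\overline{L}$ is a direct sum of $s$ copies of one irreducible module, find $M$ and $N$ over $k$ such that $L\cong M\otimes_kN$, $M$ is absolutely irreducible and $N$ has a finite differential Galois group.}
\medskip

If $k$ is a $C_1$-field, then $M$ and $N$ exist (\cite{Ka}, Proposition 2.7.2, and \cite{CPW}, Proposition 2.1). Small orders are treated in \cite{C-W,H,N-vdP}. For arbitrary order and $k$ finite over $C(z)$, Compoint, van der Put and Weil \cite{CPW} give a procedure which starts from an absolutely irreducible factor $F$ of $L$, supplied by \cite{C-W}. It constructs a Galois extension $K/k$ over which the conjugates of $F$ are equivalent. Then it trivializes a 2-cocycle by finding zeros of a norm form in $[K:k]^2$ variables. The degree $[K:k]$ can be as large as $(s+1)!$.

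One could also compute the whole Galois group \cite{C-S,Hr}. The uniform degree bound on which the method of \cite{Hr} rests is exponential in the order, and necessarily so \cite{AMP}. The methods of \cite{N-vdP,BCDW} for the Galois--Lie algebra assume that $L$ is absolutely irreducible.

We use neither $F$ nor $K$. Let $\h(L)$ be the Lie algebra of the $x\in\End_k(L)$ whose action on $L^{\otimes6}$ commutes with the eigenring of $L^{\otimes 6}$. Let $\A(L)$ be the centralizer of $[\h(L),\h(L)]$ in $\End_k(L)$. The results are as follows.
\begin{itemize}
\item For every completely reducible $L$, of any order, $[\h(L),\h(L)]$ is the derived algebra of the Galois--Lie algebra (Corollary \ref{cor}). No smaller exponent than $6$ has this property (Example \ref{ico}).
\item In the problem above, and for every $k$, the algebra $\A(L)$ is central simple of degree $s$. The problem has a solution if and only if $\A(L)$ contains an idempotent $e$ of rank one, and then $M=eL$ and $N=\A(L)e$ (Theorem \ref{descent}).
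\item For $k=C(z)$ the computation takes polynomially many operations. The same holds for deciding whether a completely reducible operator is absolutely irreducible, or has a Liouvillian solution (Theorem \ref{algo}).
\end{itemize}
The exponent $6$ corresponds to tensors of degree $12$. Thus the largest degree occurring in Kovacic's algorithm for order two \cite{Ko} suffices for these questions in every order.

The first result extends Larsen's alternative \cite{Ka2} and the theorems of Guralnick and Tiep \cite{G-T}, which recognize a classical group from a few tensor powers of its natural module. Such tests have been applied to quantum gates \cite{SMZ} and to quantum codes \cite{J}. Here the group and its representation are both unknown, and the group may have many components and many simple factors of any type. We rely on the classification results of \cite{G-T,BNRT,L-S}, and hence on the classification of the finite simple groups. Our splitting of $\A(L)$ over $C(z)$ adapts the method of Ivanyos, Kutas and R\'onyai \cite{IKR} for $\mathbb{F}_q(z)$. For central simple algebras as obstructions to descent, compare \cite{H-P,CPW}.

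Some notation. The eigenring $\mathcal{E}(L)$ is the $C$-algebra of the elements of $\End_k(L)$ which commute with $\partial$. For $a\in\End_k(L)$ we put $a'=\partial a-a\partial$. For an endomorphism $x$ of a vector space, $x^{[6]}=\sum_{i=1}^61\otimes\cdots\otimes x\otimes\cdots\otimes1$ is its Lie action on the sixth tensor power. Reductive groups need not be connected. We use Picard--Vessiot theory as in \cite{vdP-S}.

\section{Katz' theorem over any differential field}

The following statement is proved in the Appendix.

\begin{proposition}\label{key}
Let $\s$ be a simple Lie algebra over $C$ and let $\Gamma\subset\Aut(\s)$ be a finite group. For some $j$ with $1\le j\le6$, the space $\s^{\otimes j}$ contains a $\Gamma$-invariant element which is not annihilated by $\s$.
\end{proposition}

\begin{theorem}\label{six}
Let $G\subset{\rm GL}(V)$ be a reductive group over $C$ with Lie algebra $\g$, and put
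\[\h=\{x\in\End(V)\mid x^{[6]}\mbox{ commutes with }\End_G(V^{\otimes6})\}.\]
Then $[\h,\h]=[\g,\g]$.
\end{theorem}

\begin{proof}
Let $H\subset{\rm GL}(V)$ be the group of the $h$ such that $h^{\otimes6}$ commutes with $\End_G(V^{\otimes6})$. It contains $G$ and its Lie algebra is $\h$. By tensoring with the identity, one sees that $G$ and $H$ have the same invariants in $\End(V)^{\otimes j}$ for all $j\le6$.

Every $G$-submodule of $V$ is the image of a $G$-invariant projector and is therefore stable under $H$. So $V$ is a completely reducible $H$-module and $H$ is reductive. Since $\End(\End(V))\cong\End(V)^{\otimes2}$, every $G$-submodule of $\End(V)$ is also stable under $H$. In particular $\g$ is an ideal of $\h$. (This step is the argument of Larsen's alternative.)

Suppose that a simple ideal $\s$ of $\h$ is not contained in $\g$. Then $[\g,\s]=0$. Let $G_1$ be the stabilizer of $\s$ in $G$. It contains $G^\circ$, which acts trivially on $\s$. Hence the image $\Gamma$ of $G_1$ in $\Aut(\s)$ is finite. Take $x\in(\s^{\otimes j})^\Gamma$ with $1\le j\le6$. The element
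\[\tilde{x}=\sum_{g\in G/G_1}gx\ \in\ \End(V)^{\otimes j}\]
is invariant under $G$, hence under $H$, and so it is annihilated by $\s$. For $g\notin G_1$ the simple ideal $g\s$ of $\h$ differs from $\s$ and commutes with it. Thus $\s$ annihilates $gx\in(g\s)^{\otimes j}$. It follows that $\s$ annihilates $x$, which contradicts Proposition \ref{key}.

We conclude that $[\h,\h]\subset\g\subset\h$. As $[\h,\h]$ is semisimple, it equals $[\g,\g]$.
\end{proof}

Let $L$ be a completely reducible differential module over $k$, with Picard--Vessiot field $P$, solution space $V$ and Galois group $G\subset{\rm GL}(V)$. The group $G$ is reductive, and $G^\circ$ is the Galois group of $\overline{L}$. We identify $P\otimes_kL$ with $P\otimes_CV$. For a $G$-stable subspace $W$ of $\End(V)$, let $W_L=(P\otimes_CW)^G$ be the submodule of $\End_k(L)$ with solution space $W$. The module $\g_L$ is the Galois--Lie algebra of $L$.

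\begin{corollary}\label{cor}
Let $L$ be completely reducible. Then:\\
{\rm (1)} $[\h(L),\h(L)]=[\g_L,\g_L]$, and $\A(L)$ is the submodule of $\End_k(L)$ with solution space $\End_{[\g,\g]}(V)$.\\
{\rm (2)} $L$ is absolutely irreducible if and only if $\A(L)=k$.\\
{\rm (3)} The common kernel of the elements of $[\h(L),\h(L)]$ is the largest submodule of $L$ whose solutions are all Liouvillian.
\end{corollary}

\begin{proof}
One has $\mathcal{E}(L^{\otimes6})=\End_G(V^{\otimes6})$. Centralizers and spans of commutators are compatible with extension of scalars. Hence $\h(L)=\h_L$, and (1) follows from Theorem \ref{six}.

The center of $\g$ acts by scalars on any irreducible $G^\circ$-module. So $V$ is irreducible for $G^\circ$ if and only if it is irreducible for $[\g,\g]$. By complete reducibility this means $\End_{[\g,\g]}(V)=C$, whence (2). Finally, $G^\circ$ acts on a submodule of $V$ through a solvable group if and only if $[\g,\g]$ annihilates that submodule. This gives (3).
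\end{proof}

\begin{theorem}\label{descent}
Let $L$ be a differential module over $k$ with $\overline{L}\cong A^{s}$, where $A$ is irreducible of dimension $m$. Write $\A=\A(L)$.\\
{\rm (1)} $\A$ is a central simple $k$-algebra of degree $s$, and its index divides $\gcd(m,s)$. It is the largest submodule of $\End_k(L)$ with a finite Galois group.\\
{\rm (2)} There is a decomposition $L\cong M\otimes_kN$, with $M$ absolutely irreducible and $N$ having a finite Galois group, if and only if $\A\cong\Mat_s(k)$.\\
{\rm (3)} Let $e\in\A$ be an idempotent of rank one, i.e., $e\A e=ke\neq0$. Let $\tau$ be the trace of the matrix of $x\mapsto x'e$ with respect to some basis of $\A e$. Then such a decomposition is given by
\[M=eL,\quad\partial_Mv=e\partial v+\frac{\tau}{s}v,\qquad\quad N=\A e,\quad\partial_Nx=x'e-\frac{\tau}{s}x,\]
and by the map $v\otimes x\mapsto xv$. Moreover $\det N$ is trivial.
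\end{theorem}

\begin{proof}
(1) As a $G^\circ$-module, $V$ is a direct sum of $s$ copies of an irreducible module. So $G$ is reductive and $L$ is completely reducible. The center of $\g$ acts on $V$ by scalars, and therefore
\[\End_{[\g,\g]}(V)=\End_{G^\circ}(V)\cong\Mat_s(C).\]
This is the largest subspace of $\End(V)$ on which $G^\circ$ acts trivially. By Corollary \ref{cor} it is the solution space of $\A$, and $P\otimes_k\A\cong\Mat_s(P)$. The index $i$ of $\A$ divides $s$. The simple $\A$-module has dimension $si$, which divides $\dim L=sm$. Hence $i$ divides $m$.

(3) The module $L$ is a direct sum of copies of the simple $\A$-module $\A e$, so $v\otimes x\mapsto xv$ is a bijection $M\otimes_kN\to L$. It commutes with $\partial$, because $xe=x$ and $ev=v$ give
\[x\,\partial_Mv+(\partial_Nx)v=x\,\partial v+x'v=\partial(xv).\]
For $a\in\A$ one has $\partial_N(ax)=a'x+a\,\partial_Nx$. Thus $\A\to\End_k(N)$ is an isomorphism of differential modules. By (1), the identity component of the Galois group of $N$ consists of scalars. The choice of $\tau$ makes $\det N$ trivial, so this Galois group is finite. Now $\overline{N}$ is trivial and $\overline{M}^{\,s}\cong A^s$. Hence $\overline{M}\cong A$.

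(2) One implication follows from (3). Conversely, given $M$ and $N$, the module $\overline{L}$ is a sum of $\dim N$ copies of $\overline{M}$, so $\dim N=s$. The submodule $1\otimes\End_k(N)$ of $\End_k(L)$ has a finite Galois group and dimension $s^2$. By (1) it equals $\A$.
\end{proof}

If $L$ is irreducible, then clearly so is $N$. A $C_1$-field has a trivial Brauer group, so Theorem \ref{descent} contains the existence statement of \cite{CPW}, Proposition 2.1. For $\gcd(m,s)=1$ the decomposition exists over every $k$.

\begin{example}\label{ico}
The exponent $6$ cannot be lowered. {\rm Let $k=C(z)$ and $M=\partial^2-z$, which has Galois group ${\rm SL}_2$. Let $N$ be a second order operator whose group is the binary icosahedral group $I$. Then $L=M\otimes N$ is irreducible and $\overline{L}\cong\overline{M}^{\,2}$. The Galois group of $M\oplus N$ is ${\rm SL}_2\times I$, because ${\rm SL}_2$ is connected.

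The group $I$ has no invariant binary form of degree $1,\dots,11$. So $I$ and ${\rm SL}_2$ have the same commutant on $(C^2)^{\otimes c}$ for $c\le5$. If $6$ is replaced by such a $c$ in the definition of $\h(L)$, one obtains a Lie algebra containing $\mathfrak{sl}(M)\oplus\mathfrak{sl}(N)$, whereas $\g_L=\mathfrak{sl}(M)$. The resulting centralizer is $k$, although $s=2$.}\hfill$\square$
\end{example}

\begin{example}
The algebra $\A(L)$ need not split. {\rm Let $k=C(x,y)\langle u_1,u_2,u_3\rangle$, where $x'=1$, $y'=y$ and the $u_r$ are differential indeterminates. The quaternion algebra $D$ over $k$ with $i^2=x$, $j^2=y$, $ij=-ji$ is a division algebra. Extend the derivation to $D$ by $i'=i/(2x)$ and $j'=j/2$. Put $L=D$, with $\partial\ell=\ell'+\ell u$ and $u=u_1i+u_2j+u_3ij$.

The elements $i/\sqrt{x}$ and $j/\sqrt{y}$ are constants of $\overline{k}\otimes D$ and generate $\Mat_2(C)$. Hence $\overline{L}\cong A^2$, where $A$ is the generic system of size two and trace zero, which has group ${\rm SL}_2$. The left multiplications by $D$ form a submodule of $\End_k(L)$ with a finite Galois group. Thus $\A(L)=D$. A projector onto a submodule of $L$ lies in $\A(L)$, so $L$ is irreducible. By Theorem \ref{descent} it has no decomposition $M\otimes N$ of the required kind.}\hfill$\square$
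\end{example}

\section{Algorithmic approach}

In this section $k=C(z)$ and $L=\sum_{i=0}^na_i\partial^i$, where $a_i\in C[z]$, $\deg a_i\le d$ and $a_n\ne0$. We count arithmetic operations and equality tests in $C$. A {\it root extraction} returns the roots in $C$ of a polynomial in one variable, given by the list of its coefficients.

As in the computation of rational solutions, the size of the local exponents has to enter. Fix a $\mathbb{Q}$-linear map ${\rm Re}:C\to\mathbb{R}$ with ${\rm Re}(1)=1$, for instance the real part if $C\subset\mathbb{C}$. An integer $\eta\ge0$ is an {\it exponent bound} for $L$ if at each point of $\mathbb{P}^1(C)$, with local parameter $t$, there is a basis of formal solutions of the form
\[e^{q}\,t^{\lambda}f,\qquad q\in t^{-1/r}C[t^{-1/r}],\quad f\in C[[t^{1/r}]][\log t],\quad{\rm Re}\,\lambda\ge-\eta.\]
Such a bound is read off from the generalized exponents at the singular points. We regard it as part of the input.

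\begin{theorem}\label{algo}
Let $L$ be completely reducible, with exponent bound $\eta$.\\
{\rm (1)} Bases of $[\g_L,\g_L]$ and of $\A(L)$ can be computed with $(n+d+\eta)^{O(1)}$ operations. Within this bound one decides whether $L$ is absolutely irreducible and whether $L$ has a non-zero Liouvillian solution. For $L\in\mathbb{Q}[z][\partial]$ the bit complexity is polynomial in $\eta$ and the dense bit size of $L$.\\
{\rm (2)} Suppose that $L$ is irreducible and $\overline{L}$ is isotypical. Then operators $M,N\in k[\partial]$ as in Theorem \ref{descent}, and an isomorphism $M\otimes N\to L$, can be computed with $(n+d+\eta)^{O(1)}$ operations and root extractions. Their degrees in $z$ are $(n+d+\eta)^{O(1)}$.
\end{theorem}

\subsection{The eigenring of $L^{\otimes6}$}

We use the basis $1,\partial,\dots,\partial^{n-1}$ of $L$ and the induced basis of $L^{\otimes6}$.

\begin{lemma}\label{poles}
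Put $\beta=\eta+n(d+2)$ and $\kappa=6n(d+1)\beta$. The matrix entries of any element of $\mathcal{E}(L^{\otimes6})$ have the form $Q/a_n^\kappa$ with $Q\in C[z]$ and $\deg Q\le(d+1)\kappa$.
\end{lemma}

\begin{proof}
Let $p\in\mathbb{P}^1(C)$ and let $Y$ be the Wronskian matrix of a basis of formal solutions at $p$ as above. The transpose of an element of the eigenring has the form $Y^{\otimes6}\,c\,(Y^{-1})^{\otimes6}$ with $c$ a constant matrix. In particular it has no pole at a finite point where $a_n\neq0$.

Define the order of a formal expression as the least value of ${\rm Re}\,\lambda$ among its terms $e^qt^\lambda(\log t)^i$. The Newton polygon of $L$ shows that the exponential parts $q$ have degree at most $d+1$ in $1/t$. So each differentiation lowers the order of a solution by at most $d+2$, and the entries of $Y$ have order $\ge-\beta$.

The determinant of $Y$ is $e^{q}t^{\rho_p}$ times a unit of $C[[t]]$, for some $q$, where $\rho_p$ is the residue at $p$ of $-(a_{n-1}/a_n)\,dz$. Hence ${\rm Re}\,\rho_p\ge-n\beta$ for every $p$. The $\rho_p$ have sum $0$ and at most $d+1$ of them are non-zero. Therefore ${\rm Re}\,\rho_p\le dn\beta$, and the entries of $Y^{-1}$ have order $\ge-(n-1)\beta-dn\beta$. It follows that all poles, including the one at infinity, have order at most $\kappa$.
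\end{proof}

Thus $\mathcal{E}(L^{\otimes6})$ is the solution space of one linear system over $C$, in $n^{12}((d+1)\kappa+1)$ unknowns.

\subsection{Splitting a central simple algebra over $C(z)$}

For a $C$-algebra $R$ of finite dimension, the following can be done with $(\dim R)^{O(1)}$ operations and root extractions. The radical is the kernel of the trace form of the regular representation. The maximal two-sided ideals are found by diagonalizing the center of the quotient by the radical.

One can also find a primitive idempotent. Let $b_i$ be a basis of $R$. Suppose that each $b_i$ has a single eigenvalue $\lambda_i$ and that all products $(b_i-\lambda_i)(b_j-\lambda_j)$ are nilpotent. Then the $b_i-\lambda_i$ lie in the kernel of the trace form, and $R$ is local. Otherwise one of these elements has two distinct eigenvalues, since the products are not invertible. It has a spectral projector $e\ne0,1$, and one continues with $eRe$.

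The next lemma follows the strategy of \cite{IKR}, and its local step is the enlargement of orders used in \cite{I-R}. We include a proof because the ground field and the cost model are different.

\begin{lemma}\label{split}
Let $\A\subset\Mat_n(k)$ be a central simple subalgebra containing $1$, given by a basis of polynomial matrices of degree $\le\delta$. An idempotent of rank one of $\A$, with entries of degree $(n+\delta)^{O(1)}$, can be computed with $(n+\delta)^{O(1)}$ operations and root extractions.
\end{lemma}

\begin{proof}
{\it An initial order.} Let $\dim\A=s^2$ and let $\OO$ be the structure sheaf of $\mathbb{P}^1$. The sheaf of orders $\Lambda_0=\A\cap\Mat_n(\OO)$ is a subbundle of a trivial bundle and contains $\OO(-\delta)^{s^2}$. So $\Lambda_0\cong\bigoplus_i\OO(-d_i)$ with $0\le d_i\le\delta$. Choose successively polynomial matrices $b_i\in\A$, each of least degree among those which are $k$-linearly independent of its predecessors. This is linear algebra in degrees $\le\delta$. The $b_i$ have degrees $d_i$ and form a basis of $\Lambda_0$ at every finite point. The $z^{-d_i}b_i$ form a basis at infinity. The structure constants for the $b_i$ are polynomials of degree $\le2\delta$.

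Let $\Lambda_0^\#$ be the dual of $\Lambda_0$ for the non-degenerate form ${\rm tr}(ab)$. It contains every order which contains $\Lambda_0$. Let $\nu_p$ be the length of $\Lambda_0^\#/\Lambda_0$ at $p$. The $\nu_p$ are obtained from the Gram determinant of the $b_i$, and $\sum_p\nu_p=2\sum_id_i\le2\delta s^2$. If $\nu_p=0$, then $\Lambda_0$ is maximal at $p$.

{\it Enlarging an order.} Let $\Lambda$ be an order over $\OO_p$ which is strictly contained in an order $\Lambda'$. We claim that, for some maximal two-sided ideal $\m$ of $\Lambda$, the order $\{x\in\A\mid x\m\subset\m\}$ is strictly larger than $\Lambda$.

Choose a simple sub-bimodule $X/\Lambda$ of $\Lambda'/\Lambda$. Its right annihilator is a maximal two-sided ideal $\m$, and $X\m$ is an ideal of $\Lambda$ containing $\m$. Suppose $X\m=\Lambda$. Then $X^j\m^j=\Lambda$ for all $j$. The increasing chain of the $X^j\subset\Lambda'$ becomes stationary, and $X^{j+1}=X^j$ gives $X=X^{j+1}\m^j=X^j\m^j=\Lambda$. This is a contradiction. So $X\m=\m$, which proves the claim.

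Starting from $\Lambda_{0,p}$, one therefore reaches a maximal order after at most $\nu_p$ enlargements. The ideals $\m$ correspond to the maximal ideals of the $C$-algebra $\Lambda/t\Lambda$. All orders and ideals involved lie between $t\Lambda_{0,p}$ and $t^{-\nu_p}\Lambda_{0,p}$. They are represented by subspaces of the quotient, which has dimension $(\nu_p+1)s^2$ over $C$, and the condition $x\m\subset\m$ is linear in $x$.

{\it Global sections.} We now have a sheaf $\Lambda\supset\Lambda_0$ of maximal orders. The $C$-algebra $R=H^0(\mathbb{P}^1,\Lambda)$ consists of the elements
\[\Big(\sum_iQ_ib_i\Big)\prod_{p\ne\infty}(z-p)^{-\nu_p},\qquad Q_i\in C[z],\quad\deg Q_i\le\sum_{p\in\mathbb{P}^1}\nu_p,\]
which satisfy the linear conditions defining $\Lambda$ at the points with $\nu_p>0$ and at infinity. Compute $R$ and a primitive idempotent $e\in R$.

By Tsen's theorem $\A\cong\Mat_s(k)$. The order $\Lambda$ stabilizes a vector bundle $E$ with generic fiber $k^s$. By maximality $\Lambda$ is the sheaf of endomorphisms of $E$, so $R=\End(E)$. The bundle $eE$ is indecomposable, hence of rank one by the Birkhoff--Grothendieck theorem.
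\end{proof}

\subsection{Description of the algorithm}

\begin{enumerate}
\item Compute a basis of $\mathcal{E}(L^{\otimes6})$, using Lemma \ref{poles}.
\item Solve the linear system over $k$ which defines $\h(L)$. Form the commutators of a basis, and solve the linear system which defines their centralizer $\A(L)$.
\item Compute an idempotent $e\in\A(L)$ of rank one, using Lemma \ref{split}.
\item Choose bases of $eL$ and $\A(L)e$. Write down $\partial_M$, $\partial_N$ and the map $v\otimes x\mapsto xv$ of Theorem \ref{descent}. The modules $M$ and $N$ are irreducible, so any non-zero vector is cyclic and yields an operator.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{algo}]
The algorithm is correct by Corollary \ref{cor} and Theorem \ref{descent}. A linear system over $C(z)$ of size $r$ and degree $\delta$ can be solved with $(r+\delta)^{O(1)}$ operations, and by Cramer's rule it has a basis of solutions of degree $\le r\delta$. Over $\mathbb{Q}$ and $\mathbb{Q}(z)$ the bit complexity is polynomial as well. Steps 1, 2 and 4 consist of a bounded number of rounds of such linear algebra. In each round, the sizes and degrees are polynomial in those of the round before.

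Part (1) needs only steps 1 and 2 and the kernel in Corollary \ref{cor}(3). These involve no root extraction and take place over the field of definition of $L$. Part (2) follows by adding the cost of Lemma \ref{split}.
\end{proof}

\begin{remarks}{\rm $\ $\\
(1) The algorithm also works for a finite extension $k$ of $C(z)$. Step 1 is then a computation of rational solutions over $k$. For step 3 one applies the norm form method of \cite{CPW}, Remarks 3.4(4), to $\A(L)$. This form has $s^2$ variables instead of $[K:k]^2$. We do not prove a polynomial bound when $k$ has positive genus.\\
(2) As in \cite{CPW}, the hypotheses on $L$ are assumed and not tested. No fixed tensor power can test whether $\overline{L}$ is isotypical. Indeed, a large finite dihedral group in ${\rm SL}_2$ has the same invariants in low degrees as the infinite one. For the same reason Theorem \ref{six} cannot determine the center of $\g$.\\
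(3) The polynomial in Theorem \ref{algo} has a large degree, and we make no claim about practical running times.}\hfill$\square$
\end{remarks}

\section{Appendix}

We prove Proposition \ref{key}. Finite simple groups are named as in \cite{At}. The following three results over $\mathbb{C}$ are used.

\medskip\noindent
{\bf (A)} (\cite{BNRT}, Corollary 2, based on \cite{G-T}.) If $\dim U\ge3$ and $\tilde\Gamma\subset{\rm GL}(U)$ is finite, then $\End_{\tilde\Gamma}(U^{\otimes4})\ne\End_{{\rm GL}(U)}(U^{\otimes4})$.

\medskip\noindent
{\bf (B)} (\cite{G-T}, Theorem 1.6 and Table I.) Let $\dim U\ge5$ and let $\mathcal{G}$ be ${\rm O}(U)$ or ${\rm Sp}(U)$. Let $\tilde\Gamma\subset\mathcal{G}$ be finite, with $\End_{\tilde\Gamma}(U^{\otimes3})=\End_{\mathcal{G}}(U^{\otimes3})$. Then either $\tilde\Gamma$ has a normal extraspecial $2$-subgroup, or $\tilde\Gamma$ has a unique non-abelian composition factor $T$ and the pair $(\mathcal{G},T)$ occurs in the first two columns of the table below.

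\medskip\noindent
{\bf (C)} (\cite{L-S}, Theorem 2; see also \cite{Li}, Theorem 0.) A non-abelian finite simple subgroup of an adjoint group of exceptional type is one of
\[\begin{array}{l}
{\rm Alt}_r\ (5\le r\le10),\quad M_{11},\quad M_{12},\quad J_2,\\
L_2(q)\ \ (q=7,8,11,13,16,17,19,25,27,29,31,32,37,41,49,61),\\
L_3(3),\quad L_3(4),\quad L_3(5),\quad U_3(3),\quad U_3(8),\quad U_4(2),\quad Sp_6(2),\\
\Omega_8^+(2),\quad G_2(3),\quad{}^3D_4(2),\quad{}^2F_4(2)',\quad{}^2B_2(8).
\end{array}\]
For type $G_2$ only ${\rm Alt}_5$, $L_2(7)$, $L_2(8)$, $L_2(13)$ and $U_3(3)$ occur.

\medskip
For each simple group $T$ in (B) and (C), the order of ${\rm Out}(T)$ has no prime factor greater than $5$.

\begin{proof}[Proof of Proposition \ref{key}]
The data are defined over a finitely generated field, so we may assume $C=\mathbb{C}$. Let $S$ be the adjoint group of $\s$. It is simple and has trivial centralizer in $\Aut(\s)$. So every non-trivial normal subgroup of the group $\Gamma S$ contains $S$. We argue by contradiction and suppose that
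\[(*)\qquad(\s^{\otimes j})^\Gamma\subset(\s^{\otimes j})^S\quad\mbox{ for all }j\le6.\]

\noindent{\it Step 1. Consequences for $j\le3$.} The Killing form identifies $\End(\s^{\otimes j})$ with $\s^{\otimes2j}$. Applying $(*)$ to projectors, one obtains:

\smallskip
(i) {\it For $j\le3$, every $\Gamma$-submodule of $\s^{\otimes j}$ is stable under $S$.}
\smallskip

\noindent Thus $\s^{\otimes j}$ is a direct sum of $\Gamma S$-modules which are irreducible for $\Gamma$. Their dimensions divide $|\Gamma|$. By Clifford's theorem:

\smallskip
(ii) {\it For $j\le3$, the dimension of every irreducible $S$-submodule of $\s^{\otimes j}$ divides $|\Gamma|$.}
\smallskip

\noindent Let $\Delta\ne1$ be a normal subgroup of $\Gamma$. By (i), $(\s^{\otimes j})^\Delta$ is a $\Gamma S$-module. The kernel of this action is normal and contains $\Delta$, so it contains $S$. Hence:

\smallskip
(iii) {\it For $j\le3$ one has $(\s^{\otimes j})^\Delta\subset(\s^{\otimes j})^S$. In particular (take $j=2$), $\Delta$ acts irreducibly on $\s$.}

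\medskip\noindent{\it Step 2. $\Gamma$ is almost simple.} By $(*)$ we have $\Gamma\ne1$. Let $T$ be a minimal normal subgroup of $\Gamma$. By (iii) it is irreducible on $\s$, hence non-abelian. Its centralizer in $\Gamma$ consists of scalar automorphisms of $\s$ and is therefore trivial. Write $T=T_1\times\cdots\times T_r$ with $T_i$ simple. As $\Aut(\s)/S$ is solvable, $T\subset S$.

Suppose $r\ge2$. Then $\s=W_1\otimes\cdots\otimes W_r$, where $W_i$ is a faithful irreducible $T_i$-module. The Lie subalgebra $\bigoplus_i\mathfrak{sl}(W_i)$ of $\End(\s)\cong\s^{\otimes2}$ is stable under $\Gamma$, and by (i) under $S$. The connected group $S$ preserves each simple summand. The kernel of its action on $\mathfrak{sl}(W_2)$ contains $T_1$ but not $T_2$, which contradicts the simplicity of $S$. So $T$ is simple and $T\subset\Gamma\subset\Aut(T)$.

\medskip\noindent{\it Step 3. $\s=\mathfrak{sl}(U)$.} If $\dim U=2$, then $\Gamma={\rm Alt}_5$. But $\s^{\otimes3}$ has an irreducible submodule of dimension $7$, contrary to (ii).

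Let $\dim U\ge3$ and let $\varepsilon$ be the character of $\Aut(\s)$ with kernel $S$. The traceless part of $xy+yx$ defines a non-zero equivariant map $\s^{\otimes2}\to\s\otimes\varepsilon$. So $\s^{\otimes j}\otimes\varepsilon$ embeds in $\s^{\otimes(j+1)}$ for $j\ge1$. An invariant of $\Gamma\cap S$ is a sum of vectors on which $\Gamma$ acts by $1$ or by $\varepsilon$. Therefore $(*)$ shows that $\Gamma\cap S$ and $S$ have the same invariants in $\s^{\otimes j}$ for $j\le4$. Since $\End(U)=\mathbb{C}\oplus\s$, the preimage of $\Gamma\cap S$ in ${\rm SL}(U)$ contradicts (A).

\medskip\noindent{\it Step 4. The other classical types.} Here $\s$ is the Lie algebra of $\mathcal{G}={\rm O}(U)$ with $\dim U=5$ or $\dim U\ge7$, or of $\mathcal{G}={\rm Sp}(U)$ with $\dim U\ge6$. One has $\End(U)=\mathbb{C}\oplus\s\oplus Q$, where $Q$ is the irreducible module of the traceless self-adjoint maps. The product $xy+yx$ shows that $Q$ is a quotient of $\s^{\otimes2}$, and we fix a $\mathcal{G}$-embedding $Q\subset\s^{\otimes2}$.

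The group $\mathcal{G}/\{\pm1\}$ equals $\Aut(\s)$, except for $\s=\mathfrak{so}_8$. In that case it has index $3$, and the three conjugates of $Q$ are pairwise non-isomorphic $S$-modules. Put $\Gamma_1=\Gamma\cap(\mathcal{G}/\{\pm1\})$. This group contains $T$.

We claim that every $\Gamma_1$-invariant $x\in Q^{\otimes a}\otimes\s^{\otimes b}$ with $a+b\le3$ is invariant under $S$. For $a=0$ this is (iii) with $\Delta=T$. For $a\ge1$, the sum $\sum_{\gamma\in\Gamma/\Gamma_1}\gamma x$ is a $\Gamma$-invariant in $\s^{\otimes(2a+b)}$, and $2a+b\le6$. So this sum is $S$-invariant. Its terms lie in the independent $S$-submodules $(\gamma Q)^{\otimes a}\otimes\s^{\otimes b}$, and the claim follows.

Let $\tilde\Gamma\subset\mathcal{G}$ be the preimage of $\Gamma_1$. By the claim, $\End_{\tilde\Gamma}(U^{\otimes3})$ is contained in $\End_{\mathcal{G}^\circ}(U^{\otimes3})$. The latter equals $\End_{\mathcal{G}}(U^{\otimes3})$ by the first fundamental theorem of invariant theory, since in the orthogonal case $\dim U$ is odd or greater than $6$. So (B) applies. The extraspecial case is impossible, because the almost simple group $\Gamma_1$ has no non-trivial abelian normal subgroup.

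For each remaining case the table gives an irreducible $S$-submodule $W$ of $\s^{\otimes3}$, and a prime $p>5$ which divides $\dim W$ but not $|T|$. Here $\theta$ is the highest root and $V(3\theta)$ is the module of highest weight $3\theta$.
\begin{center}
\begin{tabular}{|l|l|l|l|c|}\hline
$\mathcal{G}$&$T$&$W$&$\dim W$&$p$\\ \hline
${\rm Sp}_6$&$U_3(3),\ J_2$&${\rm Sym}^6U$&$462$&$11$\\
${\rm Sp}_{10}$&$U_5(2)$&${\rm Sym}^6U$&$5005$&$13$\\
${\rm Sp}_{12}$&$G_2(4)$&${\rm Sym}^6U$&$12376$&$17$\\
${\rm O}_8$&${\rm Alt}_9,\ \Omega_8^+(2)$&$V(3\theta)$&$1925$&$11$\\
${\rm O}_{23}$&$Co_2$&$\Lambda^6U$&$100947$&$19$\\
${\rm O}_{24}$&$Co_1$&$\Lambda^6U$&$134596$&$19$\\
${\rm O}_{52}$&$F_4(2)$&$\Lambda^6U$&$20358520$&$47$\\ \hline
\end{tabular}
\end{center}
As $\Gamma\subset\Aut(T)$, the prime $p$ does not divide $|\Gamma|$. This contradicts (ii).

\medskip\noindent{\it Step 5. The exceptional types.} For type $G_2$, the submodule $V(2\theta)$ of $\s^{\otimes2}$ has dimension $77$. None of the five groups in (C) has order divisible by $11$, contrary to (ii). For the other types, Weyl's formula gives the dimension of $V(3\theta)\subset\s^{\otimes3}$:
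\[\begin{array}{ll}
F_4:\ \ 12376=2^3\cdot7\cdot13\cdot17,\quad&E_6:\ \ 43758=2\cdot3^2\cdot11\cdot13\cdot17,\\
E_7:\ \ 238602=2\cdot3\cdot7\cdot13\cdot19\cdot23,\quad&E_8:\ \ 1763125=5^4\cdot7\cdot13\cdot31.
\end{array}\]
By (ii), $|T|$ is divisible by $13$ and by a larger prime. The groups in (C) of order divisible by $13$ are
\[L_2(13),\ L_2(25),\ L_2(27),\ L_3(3),\ G_2(3),\ {}^3D_4(2),\ {}^2F_4(2)',\ {}^2B_2(8).\]
For each of them $13$ is the largest prime factor of the order. This contradiction completes the proof.
\end{proof}

\end{document}
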